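\documentclass[draftcls,letterpaper,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\Cf}{C_{\rm fix}}
\newcommand{\Cv}{C_{\rm var}}

\begin{document}
\title{The Finite-Size Loss of Limited-Rate Channel State Feedback for Multicarrier Block Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Channel state feedback lets a multicarrier transmitter concentrate its power on good sub-channels. With $N$ independent sub-channels and a fixed feedback rate per sub-channel, the best forward rate approaches a rate distortion bound, with a loss of order $(\log N)/N$. This paper studies the next term, of order $1/N$. For Rayleigh fading, and for every fading law with finite variance whose support has an accumulation point, we determine this term exactly for both fixed- and variable-length feedback codes. No fixed-length code improves on a random codebook by more than $o(1/N)$. Variable-length codes improve on it if and only if an explicit variance ratio exceeds one, which never happens for Rayleigh fading. For two-state (good/bad) sub-channels with generic parameters, we determine the fixed-length term to within $0.61$ bits of feedback per coherence block. We also show that the uncertainty vanishes with the feedback rate. Its exact value for two-state sub-channels at a given rate remains open.
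\end{abstract}

\section{Introduction}

A multicarrier transmitter that may activate only a fraction of its sub-channels should activate the strongest ones. When the feedback link is limited, the receiver can only point to one entry in a codebook of power loading vectors. Choosing that codebook is a vector quantization problem.

Agarwal, Guo and Honig \cite{AGH} characterized the limiting trade-off between forward rate and feedback rate by a rate distortion function. For $N$ independent two-state sub-channels, they showed that the loss from this limit is $O(\sqrt{(\log N)/N})$ with fixed-length codes and $O((\log N)/N)$ with variable-length codes. They treated Rayleigh fading by first reducing each gain to two states with a threshold.

More is known for lossy source coding without a weight constraint. Following Pilc \cite{Pilc}, Zhang, Yang and Wei \cite{ZYW} showed that fixed-length codes for regular discrete sources lose the equivalent of $\frac12\log N+o(\log N)$ nats per block; see \cite{YZ} for abstract alphabets. For variable-length codes, Fan \cite{Fan} recently found the coefficient of $\log N$ for general sources. Flamich, Hill, Alajaji and Linder \cite{FHAL} characterized the optimal rate to within $2.45$ bits at every block length. One-shot bounds for average distortion are given in \cite{EF}, and the excess-distortion criterion is studied in \cite{KV,Tan}.

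Thus the term $\frac12\log N$ below is to be expected. Our subject is the constant that follows it, which the preceding results leave open. A converse that counts the state vectors covered by each codeword cannot distinguish a perfect covering from a random one, and the two differ at exactly this order. To find the constant, one must show that overlaps between codewords are unavoidable.

Section~\ref{s:gen} gives a result of this kind for a general fading law. Its proof exchanges sub-channels of nearly equal capacity at random. These exchanges act on the codewords like Gaussian noise, and a Gaussian correlation inequality then shows that no codebook has less overlap than a random one. The inequality is closely related to Mulgund's theorem on Gaussian maxima \cite{Mul} and to the work of Szarek and Werner \cite{SW} and Nakamura and Tsuji \cite{NT}, from which we take the idea of centering.

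Section~\ref{s:two} applies the result to two-state sub-channels, where a small gap remains. Section~\ref{s:ray} treats Rayleigh fading without thresholding, where the answer is exact. Proofs are given in the appendices.

\section{Independent Sub-channels}\label{s:gen}

Sub-channel $i$ has capacity $G_i$ if it is activated. In each coherence block, $G_1,\dots,G_N$ are independent copies of a non-constant random variable $G\ge0$ with $\E G^2<\infty$, and the receiver knows them. At most $pN$ sub-channels may be activated, where $0<p<1$ and $pN$ is an integer. Since $G\geq0$, we may assume that exactly $pN$ are activated.

A feedback code is a list of vectors $\bc_1,\dots,\bc_M\in\{0,1\}^N$, each with $pN$ ones. The receiver sends an index $m$, and the forward rate per sub-channel is $\frac1N\E\langle\bc_m,\bG\rangle$. Logarithms are natural and feedback is measured in nats. For a feedback rate $R$ per sub-channel, we consider two optimal forward rates.
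\begin{itemize}
\item $\Cf$ is the supremum over codes with $M=\lfloor e^{NR}\rfloor$.
\item $\Cv$ is the supremum when indices are described by a binary prefix code of average length at most $NR$ nats. The average is over coherence blocks, so we allow codes to alternate according to a schedule fixed in advance.
\end{itemize}

\subsection{The Fundamental Trade-off via Rate Distortion Theory}

The optimal test channel activates a sub-channel with probability
\[
\eta=\frac1{1+e^{-L}},\qquad L=\lambda G-\nu ,
\]
where $\lambda>0$, and $\nu$ is chosen so that $\E\eta=p$. With $h$ denoting binary entropy, the trade-off is
\begin{equation}\label{eq:RC}
R=h(p)-\E h(\eta),\qquad C=\E[G\eta].
\end{equation}
Define
\begin{equation}\label{eq:SV}
\Sigma=\E\left[\eta(1-\eta)\begin{pmatrix}1&L\\L&L^2\end{pmatrix}\right],\qquad
V=\Cov\begin{pmatrix}\eta\\-h(\eta)\end{pmatrix},\qquad
\bar L=\frac{\Sigma_{12}}{\Sigma_{11}},\qquad \sigma^2=\frac{\det\Sigma}{\Sigma_{11}}>0 .
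\end{equation}
Differentiation gives $dR/d\lambda=\sigma^2/\lambda$ and $dC/d\lambda=\sigma^2/\lambda^2$. Hence $R$ increases with $\lambda$ from $0$ to a saturation rate $\overline R$, and
\begin{equation}\label{eq:slope}
C'(R)=1/\lambda,\qquad C''(R)<0\qquad(0<R<\overline R).
\end{equation}
A loss of $\Delta/(\lambda N)$ in forward rate is therefore worth $\Delta$ nats of feedback per coherence block.

\subsection{Performance for a Finite Number of Sub-channels}

Let $\gamma=0.5772\ldots$ be Euler's constant, and put
\begin{align}
\kappa&=\frac12\log\frac{2\pi\det\Sigma}{p(1-p)}+\frac12\operatorname{tr}(\Sigma^{-1}V),\label{eq:kappa}\\
r&=\frac{\Var(h(\eta)+\bar L\eta)}{\sigma^2},\qquad
\chi=\begin{cases}\frac12(r-1-\log r),&r>1,\\0,&r\le1.\end{cases}\label{eq:chi}
\end{align}
Let $s$ be the largest span of a shifted lattice that carries $L$, with $s=0$ if there is none.

\begin{theorem}\label{th:main}
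Let $0<R<\overline R$. Define $\Theta_{\rm fix}$ and $\Theta_{\rm var}$ by
\begin{align}
\Cf&=C-\frac1{\lambda N}\Big(\frac12\log N+\kappa-\gamma-\Theta_{\rm fix}\Big),\label{eq:fix}\\
\Cv&=C-\frac1{\lambda N}\Big(\frac12\log N+\kappa-\chi-\gamma-\Theta_{\rm var}\Big).\label{eq:var}
\end{align}
Let $\Theta$ be any limit point of either sequence as $N\to\infty$.
\begin{enumerate}
\item[a)] If the support of $G$ has a finite accumulation point, then $\Theta=0$. The rate \eqref{eq:fix} is achieved up to $o(1/N)$ by drawing the codewords independently and uniformly.
\item[b)] For every fading law, $-s\le\Theta\le1-\gamma+s$.
\item[c)] If the support of $L$ contains two points of $[-A,A]$ at distance $\delta\in(0,1]$, then $\Theta\le K_A\delta^{2/3}$, where $K_A$ depends only on $A$.
\end{enumerate}
\end{theorem}

The upper bounds are proved in Appendix~\ref{ap:conv} and the lower bound in Appendix~\ref{ap:ach}. Part (a) follows from them: an accumulation point forces $s=0$ and allows $\delta\to0$ with $A$ fixed.

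Each term has a simple origin. The trace in \eqref{eq:kappa} is the price of fluctuations in the empirical distribution of the states. The gain $\chi$ comes from adapting the feedback length to those fluctuations. Euler's constant is the mean of the Gumbel law, which governs the best of many independent codewords. A perfect covering would replace $\gamma$ by $1$, and part (c) excludes this when $\delta$ is small.

\section{Independent Two-State Sub-channels}\label{s:two}

Now let $G=C_1$ with probability $q\in(0,1)$, and $G=C_0<C_1$ otherwise. As in \cite{AGH}, let $\epsilon_0$ be the probability that the test channel misses a good sub-channel, and $\epsilon_1$ the probability that it activates a bad one. Then $C=q(1-\epsilon_0)(C_1-C_0)+pC_0$ is the rate in \cite[Prop.~1]{AGH}. Put
\begin{gather*}
s=\log\frac{(1-\epsilon_0)(1-\epsilon_1)}{\epsilon_0\epsilon_1}=\lambda(C_1-C_0),\qquad
\theta=\frac1s\log\frac{1-\epsilon_1}{\epsilon_0},\\
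v_0=(1-q)\epsilon_1(1-\epsilon_1),\qquad v_1=q\epsilon_0(1-\epsilon_0),\qquad
a_0=\theta-\epsilon_1,\qquad a_1=1-\epsilon_0-\theta .
\end{gather*}
Let $L_0,L_1$ be the two values of $L$, and let $\mathbf x_j=(1,L_j)^{\mathsf T}$. Then $\Sigma=v_0\mathbf x_0\mathbf x_0^{\mathsf T}+v_1\mathbf x_1\mathbf x_1^{\mathsf T}$ and $V=q(1-q)\mathbf d\mathbf d^{\mathsf T}$, where $\mathbf d=a_0\mathbf x_0+a_1\mathbf x_1$. Therefore
\[
\kappa=\frac12\log\frac{2\pi v_0v_1s^2}{p(1-p)}+\frac{q(1-q)}2\Big(\frac{a_0^2}{v_0}+\frac{a_1^2}{v_1}\Big),\qquad
r=\frac{q(1-q)(a_1v_0-a_0v_1)^2}{v_0v_1(v_0+v_1)} .
\]

\subsection{Fixed-Length Feedback Codes}

Theorem~\ref{th:main}(b) replaces the order $\sqrt{(\log N)/N}$ of \cite[Prop.~2]{AGH} by the exact leading term $(\log N)/(2\lambda N)$. The lattice effect can be evaluated as well.

\begin{proposition}\label{pr:fix}
Let $0<R<\overline R$ and suppose that $\theta$ is irrational. Then
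\begin{equation}\label{eq:two}
-1-o(1)\le\lambda N(C-\Cf)-\frac12\log N-\kappa-\log\frac{\sinh(s/2)}{s/2}\le-\gamma+o(1).
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{ap:two}. The two sides differ by $1-\gamma$ nats, or $0.61$ bits. The hypothesis is mild. The parameter $\theta$ is analytic in $\lambda$ and tends to $p$ as $\lambda\to0$. As $\lambda\to\infty$, it tends to $0$, $\frac12$ or $1$ according as $p<q$, $p=q$ or $p>q$. Unless $p=q=\frac12$, it is therefore irrational for all but countably many $R$.

\subsection{Variable-Length Feedback Codes and Low Feedback Rates}

\begin{proposition}\label{pr:var}
For two-state sub-channels the following statements hold.
\begin{enumerate}
\item[a)] For $0<R<\overline R$, $C-\Cv=(\log N)/(2\lambda N)+O(1/N)$. This remains true if the number of active sub-channels need only equal $pN$ on average.
\item[b)] There are constants $K,R_0>0$, depending only on $p$ and $q$, such that for $R\le R_0$ we have $\chi=0$, and every limit point of $\Theta_{\rm fix}$ and $\Theta_{\rm var}$ satisfies $|\Theta|\le KR^{1/3}$.
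\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{ap:two}. By part (a), the variable-length codes of \cite[Prop.~3]{AGH} can save only a bounded number of bits per block over the best fixed-length code. By part (b), the gap in \eqref{eq:two} closes in favor of random coding as $R\to0$.

\subsection{Numerical Example}

Take $p=q=0.3$, $C_1=3$, $C_0=0$, $\epsilon_0=0.35$ and $\epsilon_1=0.15$. The feedback rate is $0.174$ bits per sub-channel, $C=0.585$, $s=2.354$ and $\kappa=0.180$. Also $\theta=\log(17/7)/\log(221/21)$ is irrational. With the $o(1)$ terms omitted, \eqref{eq:two} puts the fixed-length loss at $N=500$ between $1.1\%$ and $1.3\%$ of $C$. The expression in \cite[Prop.~2]{AGH} gives $37\%$.

\section{Independent Rayleigh Fading Sub-channels}\label{s:ray}

Let the coefficients $H_i$ be independent circularly symmetric complex Gaussian variables of unit variance. Each active sub-channel has the same fixed signal-to-noise ratio $\rho$, so that $G_i=\log(1+\rho|H_i|^2)$ and $\overline R=h(p)$. The encoder may use the full gains, so the codes considered here include those that first apply a threshold.

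\begin{proposition}\label{pr:ray}
For Rayleigh fading, $r\le\frac12$ for all $\rho>0$, $0<p<1$ and $0<R<h(p)$. Consequently, both $\Cf$ and $\Cv$ equal
\[
C-\frac1{\lambda N}\Big(\frac12\log N+\kappa-\gamma\Big)+o\Big(\frac1N\Big).
\]
\end{proposition}

The proof is given in Appendix~\ref{ap:ray}. Thus no feedback code, of fixed or variable length, saves a non-vanishing fraction of a bit per block over a random fixed-length codebook.

\section{Conclusions}

We have determined the $1/N$ term in the forward rate of optimal feedback codes for continuous fading laws, including Rayleigh fading. For two-state sub-channels we have bounded that term, with bounds that meet at low feedback rates.

We have not proved that random codes are optimal to order $1/N$ for two-state sub-channels at a given rate, that is, that the upper bound in \eqref{eq:two} is tight. Exchanging a good and a bad sub-channel is not a small perturbation, so the Gaussian comparison leaves an error. An arbitrarily small continuous spread in $C_0$ or $C_1$ removes this obstacle, by Theorem~\ref{th:main}(a). Correlated sub-channels also remain to be studied.

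\appendices

\section{Counting Good Codewords}\label{ap:count}

In the appendices, $K$ and $c$ denote positive constants that do not depend on $N$ or on the code, and may change from line to line. We write $\varphi_\Sigma$ for the centered Gaussian density with covariance $\Sigma$. A standard Gumbel variable $W$ has $\Pr\{W\le t\}=\exp(-e^{-t})$ and $\E W=\gamma$. All arguments in Appendices \ref{ap:count}, \ref{ap:conv} and \ref{ap:ach} remain valid if $R$ depends on $N$ and converges in $(0,\overline R)$.

Give codeword $m$ a length $\ell_m\ge0$ in nats, with $\sum_me^{-\ell_m}\le1$. For a fixed-length code take $\ell_m=NR$. Given $\bG$, let $Q$ be the law of independent bits with means $\eta_1,\dots,\eta_N$, so that
\[
\log Q(\bc)=\sum_ic_iL_i-\sum_i\log(1+e^{L_i}).
\]
Define
\begin{gather*}
T_m=\log Q(\bc_m)+\log\binom N{pN}+\log N-\ell_m,\qquad u_m=\frac{NR-\ell_m}{\sqrt N},\\
\bZ_N=\frac1{\sqrt N}\sum_i\big(\eta_i-p,\ \E h(\eta)-h(\eta_i)\big),\qquad
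\Lambda_N(\bz)=\sum_me^{-\ell_m}\varphi_\Sigma\big(\bz+(0,u_m)\big).
\end{gather*}
The summands of $\bZ_N$ are bounded. Hence $\bZ_N$ converges in distribution to $\bZ\sim\mathcal N(0,V)$, and $|\bZ_N|^2$ is uniformly integrable.

We have $\log(1+e^L)=h(\eta)+\eta L$ and $\E\log\varphi_\Sigma(\bZ)=-\kappa-\frac12\log(2\pi p(1-p))$. By \eqref{eq:RC} and Stirling's formula,
\begin{equation}\label{eq:reduce}
\E\max_m\big[\lambda\langle\bc_m,\bG\rangle-\ell_m\big]
=N(\lambda C-R)-\tfrac12\log N-\kappa+\E\max_mT_m-\E\log\varphi_\Sigma(\bZ)+o(1).
\end{equation}
It remains to estimate $\E\max_m T_m$.

Call $\bG$ \emph{typical} if its empirical distribution function is uniformly within $N^{-1/4}$ of that of $G$, if $|\bZ_N|\le\log N$, and if $\sum_iG_i\le N^3$. By the Dvoretzky--Kiefer--Wolfowitz, Hoeffding and Markov inequalities, $\bG$ is atypical with probability $O(N^{-4})$. Always $T_m\le2N$, and $T_m\ge-K(N+\sum_iG_i)$ when $\ell_m=O(N)$. By the Cauchy--Schwarz inequality, atypical vectors therefore contribute $o(1)$ to all the bounds below. Estimates that are uniform over typical $\bG$ will be proved along arbitrary sequences of typical vectors.

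The first lemma is a local limit theorem, proved by the method of Stone \cite{Stone}.

\begin{lemma}\label{le:llt}
Let $x_1,\dots,x_N$ be real numbers whose empirical distribution converges weakly to the law of $L$. If $s>0$, assume that they lie on a shifted lattice of span $s_N\to s$. Let $c_i$ be independent bits with log-odds $x_i$, and let $\mathbf U=\sum_ic_i(1,x_i)$. For a fixed bounded interval $I$, uniformly in $a\in\mathbb Z$ and $b\in\mathbb R$,
\[
N\Pr\{U_1=a,\ U_2\in b+I\}=\varphi_\Sigma\Big(\frac{(a,b)-\E\mathbf U}{\sqrt N}\Big)\,|b+I|_s+o(1).
\]
Here $|\cdot|_s$ is length if $s=0$. Otherwise it is $s$ times the number of points of the lattice that carries $U_2$ when $U_1=a$.
\end{lemma}

\begin{IEEEproof}
Let $w_i=\Var c_i$. The quantities $w_i|x_i|^j$, $j\le3$, are uniformly bounded. Thus $\Cov(\mathbf U)/N\to\Sigma$, and Lyapunov's central limit theorem applies. Moreover,
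\[
|\E e^{\mathrm i\langle\boldsymbol\omega,\mathbf U\rangle}|\le\exp\Big(-\sum_iw_i\big(1-\cos(\omega_1+\omega_2x_i)\big)\Big).
\]
Consider the box $|\omega_1|\le\pi$, $|\omega_2|\le\Omega$, where $\Omega$ is any fixed number if $s=0$, and $\Omega=\pi/s_N$ otherwise. The sum divided by $N$ converges uniformly on compact sets to $\E[\eta(1-\eta)(1-\cos(\omega_1+\omega_2L))]$. By the definition of $s$, this limit vanishes in the box only at the origin. Near the origin, the terms with bounded $x_i$ already contribute at least $cN|\boldsymbol\omega|^2$. The characteristic function is therefore bounded by $e^{-cN|\boldsymbol\omega|^2}$ on the whole box.

Fourier inversion and dominated convergence now prove the lattice case. For $s=0$, they prove the claim with the indicator of $I$ replaced by any integrable function with compactly supported Fourier transform. The indicator lies between two such functions whose integrals are arbitrarily close.
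\end{IEEEproof}

\begin{lemma}\label{le:count}
Fix a typical $\bG$. Suppose that each $\bc_m$ is uniformly distributed over the vectors of weight $pN$, with arbitrary dependence between codewords. Let $\mu(t)=\sum_m\Pr\{T_m>t\}$.
\begin{enumerate}
\item[a)] For all $t$, $\mu(t)\le Ke^{-t}$. Uniformly for bounded $t$,
\begin{equation}\label{eq:mu}
\mu(t)=\sum_me^{-\ell_m}\varphi_\Sigma\big(\bZ_N+(0,u_m)\big)e_m(t)+o(1).
\end{equation}
Here $e_m(t)=e^{-t}$ if $s=0$. Otherwise $e_m(t)=\sum_{y>t}se^{-y}$, summed over the lattice that carries $T_m$. In both cases $e^{-t-s}\le e_m(t)\le e^{-t+s}$.
\item[b)] Fix a bounded number of positions at which $L_i$ is bounded, and a pattern $\mathbf a$ on them. If only codewords with this pattern are counted, part (a) holds with an additional factor $Q(\mathbf a)$.
\item[c)] If the $u_m$ are bounded and $\sum_me^{-\ell_m}\ge\frac12$, then $\mu(t)\ge c\exp(-t-K|\bZ_N|^2)$ for $|t|\le\log^3N$.
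\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $\mathbf U=\sum_ic_i(1,L_i)$. A change of measure gives
\begin{equation}\label{eq:com}
\Pr\{T_m>t\}=Ne^{-\ell_m}\E_Q\big[e^{-T_m};\ U_1=pN,\ T_m>t\big].
\end{equation}
Since $\E_Q\log Q(\bc)=-\sum_ih(\eta_i)$, on the event $U_1=pN$ we have
\begin{equation}\label{eq:dev}
\mathbf U-\E_Q\mathbf U=-\sqrt N\big(\bZ_N+(0,u_m)\big)+\big(0,\ T_m+O(\log N)\big).
\end{equation}
By Lemma~\ref{le:llt}, the event that $U_1=pN$ and $T_m$ lies in a given unit interval has $Q$-probability at most $K/N$. This gives the first bound in (a) and controls the tail of \eqref{eq:com}. Approximating $e^{-y}$ by step functions then gives \eqref{eq:mu}. The errors can be summed over $m$ because Lemma~\ref{le:llt} is uniform and $\sum_m e^{-\ell_m}\le1$. For (b), condition on the pattern under $Q$ and apply the same argument to the remaining positions.

For (c), let $\bz=-\bZ_N-(0,u_m)$, $\hat\Sigma=\Cov_Q(\mathbf U)/N$ and $\boldsymbol\alpha=\hat\Sigma^{-1}\bz/\sqrt N$. Let $Q'\propto e^{\langle\boldsymbol\alpha,\mathbf U\rangle}Q$, which is the product law with log-odds $L_i+\alpha_1+\alpha_2L_i$. The third cumulants of the summands are bounded, so $\E_{Q'}\mathbf U=\E_Q\mathbf U+\sqrt N\bz+O(\log^2N)$. By \eqref{eq:dev} and Lemma~\ref{le:llt}, the event $\{U_1=pN,\ t<T_m\le t+s+1\}$ has $Q'$-probability at least $c/N$. On this event, Jensen's inequality for the normalizing constant gives
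\[
\log(Q'/Q)\le\langle\boldsymbol\alpha,\mathbf U-\E_Q\mathbf U\rangle\le K|\bz|^2+o(1).
\]
Substitution in \eqref{eq:com} proves (c).
\end{IEEEproof}

\section{A Gaussian Inequality}\label{ap:gauss}

Let $\varphi$ and $\bar\Phi$ be the standard normal density and upper tail. For equal thresholds, the following lemma is implied by the exact inequality of \cite{Mul}. We need unequal thresholds, and give a direct proof using the centering idea of \cite{SW,NT,Mul}.

We use two classical facts. Marginals of log-concave functions are log-concave \cite{Prek}. Also, if a real random variable has density $F\varphi$ with $F$ log-concave, then it has the law of $\psi(\xi)$, where $\xi$ is standard normal and $\psi$ is increasing and $1$-Lipschitz \cite{Caff}.

\begin{lemma}\label{le:gauss}
There is an absolute constant $K$ with the following property. Let $\bxi$ be a standard Gaussian vector, let $\mathbf e_1,\dots,\mathbf e_M$ be any unit vectors, and let $x_m\ge x_0\ge K$ for all $m$. Then
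\[
\Pr\{\langle\mathbf e_m,\bxi\rangle\le x_m\text{ for all }m\}\ge\exp\Big(-(1+Ke^{-x_0})\sum_m\bar\Phi(x_m)\Big).
\]
\end{lemma}

\begin{IEEEproof}
For a convex set $\mathcal K$ that contains the unit ball, put
\[
J(\mathcal K)=\inf_{\mathbf y}\E\big[e^{\langle\mathbf y,\bxi\rangle};\ \bxi\in\mathcal K\big]\le\Pr\{\bxi\in\mathcal K\}.
\]
The whole space has $J=1$. We show that intersecting $\mathcal K$ with a half-space $\{\langle\mathbf e,\cdot\rangle\le x\}$, $x\ge3$, multiplies $J$ by at least $1-(1+Ke^{-x})\bar\Phi(x)$. The lemma then follows by induction, using $1-u\ge e^{-u-u^2}$ for $0\le u\le\frac12$.

Fix $\mathbf y'\perp\mathbf e$, and let
\[
F(z)=\E\big[e^{\langle\mathbf y',\bxi\rangle}1_{\mathcal K}(\bxi)\,\big|\,\langle\mathbf e,\bxi\rangle=z\big].
\]
This function is bounded, log-concave, and positive on $(-1,1)$. Hence $\int e^{\alpha z}F(z)\varphi(z)\,dz$ has a minimum at some $\alpha_0$, and the minimum is at least $J(\mathcal K)$. The random variable $X$ with density proportional to $e^{\alpha_0z}F(z)\varphi(z)$ has mean zero. It suffices to prove that
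\begin{equation}\label{eq:oned}
\E[e^{\alpha X};\ X\le x]\ge1-(1+Ke^{-x})\bar\Phi(x)\qquad\text{for all real }\alpha .
\end{equation}

If $X\le x$ almost surely, this follows from Jensen's inequality. Otherwise write $X=\psi(\xi)$ as above and choose $a$ with $\psi(a)=x$. Then
\[
x=\E[\psi(a)-\psi(\xi)]\le\E(a-\xi)_+=a+\E(\xi-a)_+ .
\]
This forces $a>0$. Since $\E(\xi-a)_+\le\varphi(a)$, it gives first $a\ge x-1$ and then $a\ge x-\varphi(x-1)$. As $\varphi(z)/\bar\Phi(z)\le z+1$ for $z\ge0$,
\[
P_+:=\Pr\{X>x\}=\bar\Phi(a)\le e^{(x+1)\varphi(x-1)}\bar\Phi(x)\le(1+Ke^{-x})\bar\Phi(x).
\]
For $\alpha\le0$, the left side of \eqref{eq:oned} is at least $\E e^{\alpha X}-P_+\ge1-P_+$.

For $\alpha>0$, put $m_1=\E[X;X>x]$ and $m_2=\E[X^2;0<X\le x]$. The inequality $e^u\ge1+u+\frac12u_+^2$ shows that the left side of \eqref{eq:oned} is at least
\[
1-P_+-\alpha m_1+\tfrac12\alpha^2m_2\ge1-P_+-\frac{m_1^2}{2m_2}.
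\]
By the Lipschitz property, $m_1\le(x+1)P_+$ and
\[
m_2\ge(x-1)^2\big(\bar\Phi(a-1)-\bar\Phi(a)\big)\ge(x-1)^2\big(e^{a-1/2}-1\big)P_+ .
\]
Thus $m_1^2/(2m_2)\le Ke^{-x}P_+$, which proves \eqref{eq:oned}.
\end{IEEEproof}

\section{Proof of the Upper Bounds in Theorem~\ref{th:main}}\label{ap:conv}

Take any sequence of codes. Since $\bG$ is exchangeable, $\E\max_m T_m$ is unchanged if one uniformly random permutation is applied to the coordinates of all codewords. Each codeword is then uniform, so Lemma~\ref{le:count} applies.

Fix $\varepsilon>0$. We first show that, uniformly over typical $\bG$,
\begin{equation}\label{eq:cond}
\E[\max_mT_m\mid\bG]\le\log\big(\Lambda_N(\bZ_N)+\varepsilon\big)+b+o(1),
\end{equation}
with $b=1+s$ in general, and $b=\gamma+K_A\delta^{2/3}$ under the hypothesis of part (c). By passing to subsequences, we may assume that $\Lambda_N(\bZ_N)$ converges to some $\Lambda$. Probabilities in the next two subsections are conditional on $\bG$.

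\subsection{The Union Bound}

We have $\Pr\{\max_m T_m>t\}\le\min\{1,\mu(t)\}$. Integrating over $t\ge\log(\Lambda+\varepsilon)+s$ and using Lemma~\ref{le:count}(a) gives \eqref{eq:cond} with $b=1+s$.

\subsection{Exchanging Sub-channels of Nearly Equal Capacity}

Note that $s\le\delta$. By the union bound, we may assume that $\delta$ is smaller than a constant depending on $A$. Set
\[
n=\lceil\delta^{-7/3}\rceil,\qquad\beta=\delta^{-1/3},\qquad x_0=\delta^{-1/12}.
\]
Since $\bG$ is typical, we can choose $n$ disjoint pairs of positions $(i_l,j_l)$ whose $L$-values converge to the two given support points. Thus $d_l=\frac12(L_{i_l}-L_{j_l})\to\delta/2$. For the permuted codewords, put
\[
y_{ml}=(c_{m,i_l}-c_{m,j_l})\,d_l,\qquad\bar T_m=T_m-\sum_ly_{ml}.
\]
Now exchange the two positions of each pair with probability $\frac12$, independently. This leaves the law of the permutation unchanged. It replaces $T_m$ by $\bar T_m+\sum_lX_ly_{ml}$, where the $X_l$ are independent random signs.

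\subsubsection{Passing to Gaussian Variables}
We use Lindeberg's method with a smoothed maximum, as in \cite{Chat}. The function $\mathcal F(\mathbf t)=\beta^{-1}\log\sum_me^{\beta t_m}$ is at least $\max_mt_m$. Its fourth derivative in the direction $(y_{ml})_m$ is $\beta^3$ times the fourth cumulant of a variable bounded by $\delta$, so it is at most $K\beta^3\delta^4$ in absolute value. A random sign and a standard normal variable have the same first three moments. Replacing the $X_l$ one at a time by independent standard normals $\xi_l$ therefore changes $\E\mathcal F$ by at most $Kn\beta^3\delta^4\le K\delta^{2/3}$.

Next let $W_m$ be independent standard Gumbel variables. Then $\mathcal F(\mathbf t)=\E\max_m(t_m+W_m/\beta)-\gamma/\beta$. With $b_m=\bar T_m+W_m/\beta$ and $\hat T_m=b_m+\langle\mathbf y_m,\bxi\rangle$, we obtain
\begin{equation}\label{eq:lind}
\E\max_mT_m\le\E\max_m\hat T_m-\gamma/\beta+K\delta^{2/3}.
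\end{equation}

\subsubsection{Two First Moments}
Suppose that $D_m$ is a given function of the pattern of $\bc_m$ on the $2n$ chosen positions and of $(\bxi,W_m)$. Let $D$ denote the same function when the pattern is drawn from $Q$. In the two cases below, $e^D$ is dominated by an integrable variable that does not depend on $N$. Lemma~\ref{le:count}(b) and dominated convergence give, for fixed $t$,
\begin{equation}\label{eq:D}
\sum_m\Pr\{T_m+D_m>t\}\le\Lambda e^{s-t}\,\E e^D+o(1).
\end{equation}
The left side is also at most $Ke^{-t}\E e^D$ for every $t$.

Under $Q$, the $y_l$ are independent. Each is nonzero with probability at least some $c_A>0$, and given that it is nonzero, it equals $\pm d_l$ with probabilities $e^{\pm d_l}/(2\cosh d_l)$. In particular, $\E[e^{-y_l}\mid y_l\neq0]=1/\cosh d_l$. Also $\E e^{W/\beta}=\Gamma(1-1/\beta)\le\exp(\gamma/\beta+K\beta^{-2})$.

First take $D_m=\hat T_m-T_m=\sum_l(\xi_l-1)y_{ml}+W_m/\beta$. Since $e^{d^2/2}/\cosh d\le e^{d^4/12}$,
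\begin{equation}\label{eq:D1}
\E e^D\le\Gamma(1-1/\beta)\,e^{n\delta^4}\le\exp\big(\gamma/\beta+K\delta^{2/3}\big).
\end{equation}
Next take $D_m=b_m+x_0\|\mathbf y_m\|-T_m$. Since $\|\mathbf y_m\|\le\sqrt n\,\delta$, for small $\delta$ we have
\begin{equation}\label{eq:D2}
\E e^D\le\Gamma(1-1/\beta)\exp\big(x_0\sqrt n\,\delta-c\,c_An\delta^2\big)
\le K\exp\big(2\delta^{-1/4}-c\,c_A\delta^{-1/3}\big)\le\delta^2 .
\end{equation}

\subsubsection{Applying the Gaussian Inequality}
Fix $t$, and let $\mathcal B$ be the event that $b_m+x_0\|\mathbf y_m\|>t$ for some $m$. Condition on the permutation and on the $W_m$. Outside $\mathcal B$, codewords with $\mathbf y_m=0$ satisfy $\hat T_m\le t$. Lemma~\ref{le:gauss} applies to the others, with $x_m=(t-b_m)/\|\mathbf y_m\|\ge x_0$. Removing the conditioning by Jensen's inequality gives
\[
\Pr\{\max_m\hat T_m\le t\}\ge\exp\Big(-(1+Ke^{-x_0})\sum_m\Pr\{\hat T_m>t\}\Big)-\Pr\{\mathcal B\}.
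\]
Let $\Lambda'=(\Lambda+\varepsilon)\exp(\gamma/\beta+K\delta^{2/3})$, with $K$ large enough. By \eqref{eq:D}--\eqref{eq:D2},
\[
\limsup_N\Pr\{\max_m\hat T_m>t\}\le\Pr\{\log\Lambda'+W>t\}+\delta^2\Lambda'e^{-t}.
\]
The probabilities on the left are at most $Ke^{-t}$, so we may integrate over $t\ge\log(\delta\Lambda')$. This yields
\[
\limsup_N\E\max_m\hat T_m\le\log\Lambda'+\E\max\{W,\log\delta\}+\delta\le\log\Lambda'+\gamma+2\delta .
\]
Together with \eqref{eq:lind}, this proves \eqref{eq:cond} with $b=\gamma+K_A\delta^{2/3}$.

\subsection{Averaging over the States}

The functions $\log(\Lambda_N+\varepsilon)$ are bounded and Lipschitz, uniformly over all codes. On averaging \eqref{eq:cond}, we may therefore replace $\bZ_N$ by $\bZ$ at a cost $o(1)$.

For fixed-length codes, $\Lambda_N\le\varphi_\Sigma$. Letting $\varepsilon\to0$ and using \eqref{eq:reduce} gives $\limsup\Theta_{\rm fix}\le b-\gamma$.

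For variable-length codes, put $\zeta=z_2-\bar Lz_1$. Then
\[
\varphi_\Sigma(\bz+(0,u))=\varphi_{\Sigma_{11}}(z_1)\,\varphi_{\sigma^2}(\zeta+u).
\]
When $\bz=\bZ$, the variable $\zeta$ is centered Gaussian with variance $r\sigma^2$. Define
\begin{equation}\label{eq:star}
\Lambda^*(\bz)=\varphi_{\Sigma_{11}}(z_1)\,\varphi_{\max\{r,1\}\sigma^2}(\zeta),\qquad\text{so that}\qquad
\E\log\Lambda^*(\bZ)=\E\log\varphi_\Sigma(\bZ)+\chi .
\end{equation}
The expectation of $\varphi_\Sigma(\bZ+(0,u))/\Lambda^*(\bZ)$ equals $1$ if $r\ge1$, and $\exp(-(1-r)u^2/(2\sigma^2))$ if $r<1$. By Kraft's inequality, $\E[\Lambda_N(\bZ)/\Lambda^*(\bZ)]\le1$. Concavity of the logarithm gives
\[
\log(\Lambda_N+\varepsilon)\le\log(\Lambda^*+\varepsilon)+\frac{\Lambda_N}{\Lambda^*}-\frac{\Lambda^*}{\Lambda^*+\varepsilon}.
\]
Taking expectations and letting $\varepsilon\to0$, we find $\limsup\E\max_mT_m\le\E\log\varphi_\Sigma(\bZ)+\chi+b$. Finally, $\lambda N\Cv-NR$ is at most the supremum of the left side of \eqref{eq:reduce} over all codes. Hence $\limsup\Theta_{\rm var}\le b-\gamma$.

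\section{Proof of the Lower Bound in Theorem~\ref{th:main}}\label{ap:ach}

Fix finitely many real numbers $u^{(j)}$ and weights $w_j>0$ with sum one. Let $\ell^{(j)}$ be the least multiple of $\log2$ that is at least $NR-u^{(j)}\sqrt N$. Draw $\lfloor w_je^{\ell^{(j)}}\rfloor$ codewords of length $\ell^{(j)}$ for each $j$, all independently and uniformly. Kraft's inequality holds. For a fixed-length code, use a single class with length $NR$ and $u^{(1)}=0$. In either case, $\Lambda_N$ converges uniformly to
\[
\Lambda(\bz)=\sum_jw_j\,\varphi_\Sigma\big(\bz+(0,u^{(j)})\big).
\]

For typical $\bG$, independence gives $\Pr\{\max_m T_m\le t\mid\bG\}\le e^{-\mu(t)}$. By Lemma~\ref{le:count}(c), this is at most $\exp(-ce^{-t-K|\bZ_N|^2})$ for $-\log^3N\le t\le0$. At $t=-\log^3N$ it is smaller than any power of $1/N$, while $\max_m T_m\ge-KN^3$. Therefore
\[
\E[\max_mT_m\mid\bG]\ge-K(1+|\bZ_N|^2).
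\]
Along any typical sequence with $\bZ_N\to\bz$, the same tail bound and \eqref{eq:mu} give
\[
\liminf_N\E[\max_mT_m\mid\bG]\ge\log\Lambda(\bz)-s+\gamma .
\]
Since $|\bZ_N|^2$ is uniformly integrable, Fatou's lemma yields
\begin{equation}\label{eq:ach}
\liminf_N\E\max_mT_m\ge\E\log\Lambda(\bZ)-s+\gamma .
\end{equation}
Some code does at least as well as this average. For fixed-length codes $\Lambda=\varphi_\Sigma$, and \eqref{eq:reduce} gives $\liminf\Theta_{\rm fix}\ge-s$.

For variable-length codes, $\Lambda^*$ in \eqref{eq:star} is the mixture of $\varphi_\Sigma(\bz+(0,u))$ over $u\sim\mathcal N(0,(r-1)_+\sigma^2)$. Approximate this law by finitely supported laws with bounded second moments. By Jensen's inequality, $|\log\Lambda(\bz)|\le K(1+|\bz|^2)$ along the approximation, so $\E\log\Lambda(\bZ)\to\E\log\Lambda^*(\bZ)$. Thus \eqref{eq:reduce} and \eqref{eq:ach} give
\begin{equation}\label{eq:lag}
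\sup_{\text{codes}}\E\max_m\big[\lambda\langle\bc_m,\bG\rangle-\ell_m\big]\ge N(\lambda C-R)-\tfrac12\log N-\kappa+\chi+\gamma-s-o(1).
\end{equation}

It remains to enforce the constraint on the average length. Since codes may alternate, the achievable pairs of length and rate form a convex set. By duality,
\[
N\Cv=\min_{\tau\ge0}\Psi_N(\tau),\qquad
\Psi_N(\tau)=\tau NR+\sup_{\text{codes}}\E\max_m\big[\langle\bc_m,\bG\rangle-\tau\ell_m\big].
\]
For $\tau$ near $1/\lambda$, let $R'$ be the rate with $C'(R')=\tau$. Applying \eqref{eq:lag} and Appendix~\ref{ap:conv} at the rate $R'$ gives
\[
\Psi_N(\tau)=N\big[C(R')+\tau(R-R')\big]-\tfrac12\tau\log N+O(1).
\]
By \eqref{eq:slope}, the bracket is at least $C(R)+c(\tau-1/\lambda)^2$, and it equals $C(R)$ at $\tau=1/\lambda$. Since $\Psi_N$ is convex, its minimizers $\tau_N$ converge to $1/\lambda$. Now apply \eqref{eq:lag} along the corresponding rates $R'_N\to R$, and note that
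\[
cN(\tau_N-1/\lambda)^2-\tfrac12|\tau_N-1/\lambda|\log N\ge-O\big((\log^2N)/N\big).
\]
The constants $\kappa$, $\chi$ and $s$ are continuous in $R$, so $\liminf\Theta_{\rm var}\ge-s$.

\section{Proofs of Propositions~\ref{pr:fix} and~\ref{pr:var}}\label{ap:two}

\subsection{Proposition~\ref{pr:fix}}

Let $k$ be the number of good sub-channels. All the $T_m$ lie on one lattice $\omega_N+s\mathbb Z$, where $\omega_N$ equals $-s\theta k$ plus a constant depending on $N$, modulo $s$. The vector $\bZ_N$ is a linear function of $(k-qN)/\sqrt N$. Since $\theta$ is irrational, for every integer $j\neq0$ and real $y$,
\[
\E\exp\big(2\pi\mathrm ij\theta k+\mathrm iy(k-qN)/\sqrt N\big)\to0 .
\]
Hence $(\bZ_N,\omega_N)$ converges in distribution to $(\bZ,\omega)$, where $\omega$ is uniform modulo $s$ and independent of $\bZ$.

Consider a typical sequence with $(\bZ_N,\omega_N)\to(\bz,\omega)$. Let $\lfloor\cdot\rfloor_\omega$ denote rounding down to $\omega+s\mathbb Z$, and put
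\[
x=\log\varphi_\Sigma(\bz)+\log\frac s{1-e^{-s}} .
\]
For $t$ off this lattice, \eqref{eq:mu} gives $\mu(t)\to e^{x-y}$, where $y$ is the first lattice point above $t$. With $W'$ a standard exponential variable, it follows that
\[
1-e^{-\mu(t)}\to\Pr\{\lfloor x+W\rfloor_\omega>t\},\qquad
\min\{1,\mu(t)\}\to\Pr\{\lfloor x+W'\rfloor_\omega>t\}.
\]
The first expression is a lower bound on the tail of $\max_m T_m$ for a random code. The second is an upper bound for every randomly permuted code.

Averaged over $\omega$, rounding down subtracts $s/2$. The tail bounds of Appendices~\ref{ap:conv} and~\ref{ap:ach} justify taking expectations. Thus the optimal value of $\E\max_m T_m$ is asymptotically between
\[
\E\log\varphi_\Sigma(\bZ)-\log\frac{\sinh(s/2)}{s/2}+\gamma
\]
and the same expression with $1$ in place of $\gamma$. Substitution in \eqref{eq:reduce} proves \eqref{eq:two}.

\subsection{Proposition~\ref{pr:var}}

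Theorem~\ref{th:main}(b) gives part (a) under the instantaneous power constraint. It also gives achievability under the average constraint. The converse under the average constraint is a change of measure, as in \cite{Fan}.

For a codeword $\bc$ of any weight $|\bc|$, put
\[
\imath(\bc)=\log Q(\bc)-|\bc|\log p-(N-|\bc|)\log(1-p).
\]
Then $e^{\imath(\bc)}$ is the density of a product law for $\bG$. Under that law, $\imath(\bc)$ is a sum of $N$ independent terms, each having one of two non-degenerate distributions. By the Kolmogorov--Rogozin inequality \cite{Rog}, such a sum lies in any unit interval with probability at most $K/\sqrt N$. Under the original law, therefore,
\[
\Pr\{\imath(\bc_m)-\ell_m>t\}\le Ke^{-\ell_m-t}/\sqrt N .
\]
The union bound gives $\E\max_m[\imath(\bc_m)-\ell_m]\le-\frac12\log N+K$. If the selected codeword has mean weight $pN$, then
\[
\E\,\imath(\bc_m)=\lambda\E\langle\bc_m,\bG\rangle-N(\lambda C-R).
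\]
Since $\E\ell_m\le NR$, the converse follows.

For part (b), let $R\to0$. Both values of $L$ tend to $\log\frac p{1-p}$, and $s^2\sim2R/(p(1-p)q(1-q))$. Also $a_0,a_1=O(s)$, so $r\to0$. The claim follows from Theorem~\ref{th:main}(b) and (c) with $\delta=s$.

\section{Proof of Proposition~\ref{pr:ray}}\label{ap:ray}

The density of $G$ on $(0,\infty)$ is $\rho^{-1}\exp(g-(e^g-1)/\rho)$, so $L$ has a log-concave density. We use two inequalities for a log-concave law on an interval.
\begin{itemize}
\item If $f$ is smooth, $f$ and $f'$ are square integrable, and $\E f'=0$, then $\Var f\le\sup\{(\E[f'k])^2:\E k'^2\le1\}$ \cite{BK}.
\item If the density is $e^{-U}$ with $U''>0$, then $\Var k\le\E[k'^2/U'']$ \cite{BL}.
\end{itemize}

Let $f(L)=h(\eta)+\bar L\eta$. Then $f'=(\bar L-L)\eta(1-\eta)$, so $\E f'=0$. Let $\tilde P$ be the law of $L$ reweighted by $\eta(1-\eta)/\Sigma_{11}$. Under $\tilde P$, $L$ has mean $\bar L$ and variance $\sigma^2/\Sigma_{11}$.

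The second derivative of $-\log(\eta(1-\eta))$ with respect to $L$ is $2\eta(1-\eta)$. The second inequality, applied to $\tilde P$, therefore gives $\Var_{\tilde P}k\le\E k'^2/(2\Sigma_{11})$. By the Cauchy--Schwarz inequality,
\[
(\E[f'k])^2=\Sigma_{11}^2\Cov_{\tilde P}(L,k)^2\le\tfrac12\sigma^2\,\E k'^2 .
\]
The first inequality now gives $\Var f\le\sigma^2/2$, that is, $r\le\frac12$. Hence $\chi=0$, and Theorem~\ref{th:main}(a) completes the proof.

\end{document}
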